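\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}

\title[A Short Proof of a Thomae-like Formula]
{A Short Proof of a Thomae-like Formula\\ for Non-hyperelliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\c{C}elik's generalization of Weber's formula expresses the fourth power of
a quotient of even theta constants of a non-hyperelliptic curve of genus $g$
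through four determinants of order $g-1$. We prove it by comparing the
divisors of two functions on the curve. The proof works for arbitrary bases
of the relevant Riemann--Roch spaces and needs no generality assumption.
\end{abstract}

\maketitle

\section{Introduction}

Theta constants serve as coordinates on moduli spaces of principally
polarized abelian varieties. Writing the theta constants of a Jacobian in
terms of its curve therefore makes the Torelli map explicit, and ties the
subject to the Schottky problem. Thomae \cite{Tho} did this for
hyperelliptic curves, using their branch points. For a smooth plane quartic
with Riemann matrix $\tau$ and distinct even characteristics $p_1,p_2$,
Weber \cite[page 162]{Web} found
\begin{equation}\label{weber}
(-1)^n\frac{\vartheta[p_1](\tau)^4}{\vartheta[p_2](\tau)^4}=
\frac{[\beta_1,\beta_2,\beta_3]\,[\beta_1,\beta_{12},\beta_{13}]\,
      [\beta_{23},\beta_2,\beta_{12}]\,[\beta_{23},\beta_3,\beta_{13}]}
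     {[\beta_1,\beta_2,\beta_{12}]\,[\beta_1,\beta_3,\beta_{13}]\,
      [\beta_{23},\beta_2,\beta_3]\,[\beta_{23},\beta_{12},\beta_{13}]}.
\end{equation}
Here $n$ is the parity of $p_1+p_2$, the $\beta$'s are equations of suitably
labeled bitangents, and a bracket is the determinant of three linear forms.
\c{C}elik \cite[Theorem 1.1]{Cel} extended this formula to every genus. The
purpose of this article is to give a short proof of her theorem.

Let $\calC\subset\PP^{g-1}$ be the canonical model of a non-hyperelliptic
complex curve of genus $g\geq3$, with Riemann matrix $\tau$. For each odd
characteristic $q$, fix an effective theta characteristic divisor $D_q$
corresponding to it and a linear form $\beta_q$ cutting out $2D_q$. Given
even characteristics $p_1,p_2$, choose odd characteristics with
\begin{equation}\label{choice}
q+\bar q=p_1+p_2,\qquad r+\bar r=p_1+q,\qquad s+\bar s=p_2+q.
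\end{equation}
This is always possible (Lemma~\ref{steiner}). Put
\begin{align*}
A&=D_q=A_1+\dots+A_{g-1}, & R&=D_r+D_{\bar r},\\
B&=D_{\bar q}=B_1+\dots+B_{g-1}, & S&=D_s+D_{\bar s},
\end{align*}
and fix homogeneous coordinates for the contact points $A_i,B_i$.

\begin{theorem}\label{main}
Let $p_1,p_2$ be even characteristics with $\vartheta[p_2](\tau)\neq0$, and
let $n\in\{0,1\}$ be the parity of $p_1+p_2$. The Riemann--Roch spaces
$\calL(R)$ and $\calL(S)$ have dimension $g-1$ and consist of explicitly
computable quotients of quadratic forms in $g$ variables. For any bases
$(\tilde Q^r_j)$ of $\calL(R)$ and $(\tilde Q^s_j)$ of $\calL(S)$,
\begin{equation}\label{formula}
(-1)^n\frac{\vartheta[p_1](\tau)^4}{\vartheta[p_2](\tau)^4}
=\frac{d_1\,\det\bigl(\tilde Q^s_j(B_i)\bigr)^2\,
            \det\bigl(\tilde Q^r_j(A_i)\bigr)^2}
      {d_2\,\det\bigl(\tilde Q^r_j(B_i)\bigr)^2\,
            \det\bigl(\tilde Q^s_j(A_i)\bigr)^2},
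\end{equation}
where $1\leq i,j\leq g-1$ and
\[
d_1=\prod_i(\beta_r\beta_{\bar r})(A_i)\,(\beta_s\beta_{\bar s})(B_i),\qquad
d_2=\prod_i(\beta_r\beta_{\bar r})(B_i)\,(\beta_s\beta_{\bar s})(A_i).
\]
\end{theorem}

The condition $\vartheta[p_2](\tau)\neq0$ only says that the left side is
defined. The right side is the value of a rational function of $2g-2$ points
of $\calC$, which we show to be regular at the given points. If $A$ and $B$
are reduced and do not meet $R+S$, this value is found by direct
substitution. Remark~\ref{evaluate} computes it in all cases.

The proof in \cite{Cel} follows Weber's argument as presented by Nart and
Ritzenthaler \cite[Section 3.1]{NR}, who also outlined its extension to
higher genus. (Their own proof of \eqref{weber} uses the Riemann--Jacobi
formula in genus $3$.) It starts from determinants of order $2g-2$ and
assumes that their entries can be taken to be triple products of sections of
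odd theta characteristics. It then resolves a quotient $0/0$, factors the
determinants into blocks, and rewrites the blocks with quadrics. The
existence of the assumed bases is left open there.

Our observation is that the determinants of order $g-1$ in \eqref{formula}
can be compared with theta functions directly (Lemma~\ref{key}). This
removes the large determinants, the assumption on bases and the three steps
that follow it. From Weber's argument in \cite{NR} we keep the comparison of
divisors, the use of symmetry to obtain a constant, and the translation by a
half-period. Identities between determinants and theta functions go back to
Klein and to Fay \cite[Proposition 2.16]{Fay}, and Shepherd-Barron \cite{SB}
takes quotients of them to eliminate the prime form. Lemma~\ref{key} is an
identity of this kind, but we prove it from Riemann's theorem alone.

Section~\ref{background} collects the classical facts that we use.
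Section~\ref{computation} proves Theorem~\ref{main}. It ends with a
complement, not needed for the theorem, showing that the particular quadrics
of \cite{Cel} can always be chosen to give bases. In Section~\ref{three} we
recover \eqref{weber} from \eqref{formula}.

\section{Theta Characteristics}\label{background}

\subsection{Characteristics and Steiner sets}

A \emph{characteristic} is a vector
$p=(\epsilon,\epsilon')\in\FF_2^g\oplus\FF_2^g$. It is \emph{even} or
\emph{odd} according to its \emph{parity} $a(p)=\epsilon\cdot\epsilon'$. The
following standard count shows that Steiner sets are not empty.

\begin{lemma}\label{steiner}
Every characteristic $v$ is a sum of two odd characteristics.
\end{lemma}

\begin{proof}
This is clear for $v=0$. Otherwise $a(q)+a(q+v)$ is a nonconstant affine
function of $q$. Since $\sum_q(-1)^{a(q)}=2^g$, the number of $q$ with $q$
and $q+v$ both odd is
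\[
\frac14\sum_q\bigl(1-(-1)^{a(q)}\bigr)\bigl(1-(-1)^{a(q+v)}\bigr)
=\frac14\bigl(4^g-2\cdot2^g\bigr)>0.\qedhere
\]
\end{proof}

\subsection{Theta functions}

Lift $p=(\epsilon,\epsilon')$ to $\ZZ^g\oplus\ZZ^g$ and set, for
$z\in\CC^g$,
\[
\vartheta[p](z)=\sum_{N\in\ZZ^g+\epsilon/2}
\exp\bigl(\pi i\,N\cdot\tau N+2\pi i\,N\cdot(z+\epsilon'/2)\bigr).
\]
The lift affects only the sign. This function has parity $a(p)$, and its
value at $z=0$ is the \emph{theta constant}, written $\vartheta[p](\tau)$.
For $v=(\mu,\lambda)\in\ZZ^g\oplus\ZZ^g$, let $h_v=(\lambda+\tau\mu)/2$.
Taking $N+\mu/2$ as the summation index gives
\[
\vartheta[p](z+h_v)^2=(-1)^{\mu\cdot\epsilon'}\,
e^{-\pi i\,\mu\cdot(2z+\lambda+\tau\mu/2)}\,\vartheta[p+v](z)^2 .
\]
The exponential does not depend on $p$. Taking $\mu,\lambda\in2\ZZ^g$, we
see that
\[
G(z)=\frac{\vartheta[p_1](z)^2}{\vartheta[p_2](z)^2}
\]
is a rational function on $\Jac(\calC)=\CC^g/(\ZZ^g+\tau\ZZ^g)$. Taking
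$v=p_1+p_2$, so that $n\equiv\mu\cdot\lambda \pmod 2$, we get
\begin{equation}\label{shift}
G(z+h_{p_1+p_2})=\frac{(-1)^n}{G(z)}.
\end{equation}

\subsection{Theta characteristic divisors and multitangents}

We identify $\Pic^0(\calC)$ with $\Jac(\calC)$ by the Abel--Jacobi map,
write $\ell(D)=\dim\calL(D)$, and let $\kappa$ be a canonical divisor. A
\emph{theta characteristic divisor} is a divisor $D$ with $2D\sim\kappa$.

\begin{theorem}[Riemann]\label{riemann}
The classes of theta characteristic divisors can be indexed as $D_p$ by the
characteristics $p$, in such a way that $D_p-D_{p'}=h_{p+p'}$ in
$\Jac(\calC)$ and the following hold.
\begin{enumerate}
\item[(a)] The order of vanishing of $\vartheta[p](z)$ at $z=0$ is
$\ell(D_p)$.
\item[(b)] If $Z$ is an effective divisor of degree $g$ with $\ell(Z)=1$,
then the multivalued function $P\mapsto\vartheta[p](P+D_p-Z)$ on $\calC$ is
not identically zero, and its divisor of zeros is $Z$.
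\end{enumerate}
\end{theorem}

Part (a) is a case of the singularity theorem \cite[Chapter VI]{ACGH}. Part
(b) is Riemann's solution of the Jacobi inversion problem
\cite[Chapter II, Section 3]{Tata}.

By (a), the class $D_q$ is effective when $q$ is odd. The hyperplane
$\beta_q=0$ cutting out $2D_q$ is called a \emph{multitangent}. In terms of
divisors, \eqref{choice} says that
\begin{equation}\label{classes}
B-A=h_{p_1+p_2}\ \text{ in }\Jac(\calC),\qquad
R\sim D_{p_1}+A,\qquad S\sim D_{p_2}+A.
\end{equation}

\section{Computation of Theta Constants}\label{computation}

\subsection{Computing the quadrics}\label{quadrics}

The divisor $R\sim D_{p_1}+D_q$ has degree $2g-2$. It is not canonical,
because $p_1\neq q$. Hence $\ell(R)=g-1$ by the Riemann--Roch theorem.

Since $\beta_r\beta_{\bar r}$ cuts out $2R$, multiplication by it identifies
$\calL(R)$ with the sections of $\mathcal O_{\calC}(2)$ vanishing on $R$. By
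Max Noether's theorem \cite[Chapter III, Section 2]{ACGH}, every section of
$\mathcal O_{\calC}(2)$ on a non-hyperelliptic canonical curve is the
restriction of a quadratic form. Therefore
\[
\calL(R)=\Bigl\{\frac{Q}{\beta_r\beta_{\bar r}}\ \Bigm|\
Q\text{ a quadratic form vanishing on the divisor }R\Bigr\}.
\]
To compute a basis, solve these $2g-2$ linear conditions on $Q$, modulo the
quadrics containing $\calC$. The same applies to $S$.

\subsection{Proof of the formula}

For $P_1,\dots,P_{g-1}\in\calC$, put
\[
\Delta_r=\det\bigl(\tilde Q^r_j(P_i)\bigr),\qquad
\Delta_s=\det\bigl(\tilde Q^s_j(P_i)\bigr),\qquad
F=\frac{\Delta_r^2}{\Delta_s^2}\prod_{i=1}^{g-1}\varphi(P_i),
\]
where $\varphi=\beta_r\beta_{\bar r}/(\beta_s\beta_{\bar s})$ has divisor
$2R-2S$. Neither determinant vanishes identically, since each is formed from
linearly independent functions. So $F$ is a nonzero symmetric rational
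function on $\calC^{g-1}$.

\begin{lemma}\label{key}
There is a constant $c\neq0$ such that
\[
F(P_1,\dots,P_{g-1})=c\,G(P_1+\dots+P_{g-1}-A).
\]
\end{lemma}

\begin{proof}
Fix general points $P_2,\dots,P_{g-1}$, put $Y=P_2+\dots+P_{g-1}$, and let
$P_1$ vary. The last $g-2$ rows of $\Delta_r$ are independent, so
$\ell(R-Y)=1$. As a function of $P_1$, the determinant $\Delta_r$ is a
nonzero element of $\calL(R)$ vanishing on $Y$. Its divisor is therefore
$Y+Z_1-R$, where $Z_1\sim R-Y$ is effective of degree $g$ and $\ell(Z_1)=1$.
By \eqref{classes} we have $Y-A\sim D_{p_1}-Z_1$. Hence
$\vartheta[p_1](P_1+Y-A)$ has divisor $Z_1$, by Theorem~\ref{riemann}(b).

In the same way, $\Delta_s$ has divisor $Y+Z_2-S$, where $Z_2$ is the
divisor of $\vartheta[p_2](P_1+Y-A)$. Thus $F$ and $G(P_1+Y-A)$ both have
divisor $2Z_1-2Z_2$, and their quotient does not depend on $P_1$. This
quotient is a nonzero symmetric rational function on $\calC^{g-1}$, so it
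depends on none of the $P_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions on $\calL(R)$ and $\calL(S)$ were proved in
Section~\ref{quadrics}. Since $B-A=h_{p_1+p_2}$, Lemma~\ref{key} and
\eqref{shift} give
\[
\frac{F(P_1,\dots,P_{g-1})}{F(P'_1,\dots,P'_{g-1})}
=(-1)^n\,G\Bigl(\sum_iP_i-A\Bigr)\,G\Bigl(\sum_iP'_i-B\Bigr).
\]
The function $G$ is regular at $0$ because $\vartheta[p_2](\tau)\neq0$. So
this quotient is regular at $P_i=A_i$, $P'_i=B_i$, and its value there is
$(-1)^nG(0)^2$. This is \eqref{formula}.
\end{proof}

\begin{remark}\label{evaluate}
The right side of \eqref{formula} can be evaluated as follows on any curve.
Let a point have multiplicity $m$ in $A$ (or in $B$) and multiplicities
$k,l$ in $R,S$, and let $t$ be a local parameter there. In the $m$ variables
concerned, replace $\tilde Q^r_j$, $\tilde Q^s_j$, $\varphi$ by
$t^k\tilde Q^r_j$, $t^l\tilde Q^s_j$, $t^{2l-2k}\varphi$. This leaves $F$
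unchanged, makes the matrix entries regular, and turns $\varphi$ into a
unit. Next divide $\Delta_r$ and $\Delta_s$ by the Vandermonde determinant
of these $m$ values of $t$. In the limit, the $m$ rows become the rows of
Taylor coefficients of orders $0,\dots,m-1$.

The two resulting matrices in the denominator of \eqref{formula} have
kernels $\calL(R-B)$ and $\calL(S-A)$. Both are zero, because
$R-B\sim S-A\sim D_{p_2}$ and $\ell(D_{p_2})=0$. So no division by zero
occurs. When $m=1$ and $k=l=0$ at every point, this procedure is direct
substitution.
\end{remark}

\subsection{The quadrics of syzygetic tetrads}

The quadrics in \cite[Section 3]{Cel} come from $g+1$ distinct pairs of odd
characteristics with $r_j+\bar r_j=p_1+q$. Put $R_j=D_{r_j}+D_{\bar r_j}$,
and let $\calQ^r_j$ be a quadric cutting out $R_j+R_{g+1}$. The quotient
$\calQ^r_j/\calQ^r_g$ has divisor $R_j-R_g$, so it lies in $\calL(R)$ for
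$(r,\bar r)=(r_g,\bar r_g)$. The same holds for $s$. The assumption made in
\cite{Cel} implies that these quotients, for $1\leq j\leq g-1$, are linearly
independent. The formula obtained there is thus \eqref{formula} for one
particular choice of bases.

Theorem~\ref{main} does not require this choice, but it is always available.
By the proof of Lemma~\ref{steiner} there are
$2^{g-2}(2^{g-1}-1)\geq g+1$ pairs to choose from. It then suffices to apply
the next proposition to $v=R-\kappa$ and $v=S-\kappa$. It proves, for
$v\neq0$, the conjecture that closes \cite[Section 3]{Cel}. The underlying
link between Steiner sets and Prym varieties is classical; in genus $4$ it
is Milne's bijection, see \cite[Section 2]{HPS}.

\begin{proposition}
Let $0\neq v\in\Jac(\calC)[2]$. Then $H^0(\kappa+v)$ is spanned by the
products $H^0(D)\cdot H^0(D+v)$, where $D$ runs over the theta
characteristic divisors with $\ell(D)=\ell(D+v)=1$.
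\end{proposition}

\begin{proof}
Let $\pi\colon\tilde\calC\to\calC$ be the \'etale double cover defined by
$v$, with involution $\iota$. We use the following results of Mumford
\cite[Section 6]{Prym}. The set
\[
X=\{L\in\Pic^{2g-2}(\tilde\calC)\mid \Nm L=\kappa,\ h^0(L)\text{ even}\}
\]
is a translate of the Prym variety. It has dimension $g-1$ and cotangent
space $H^0(\kappa+v)$, and $\Xi=\{L\in X\mid h^0(L)>0\}$ is the theta
divisor of a principal polarization. At a smooth point $L$ of $\Xi$ one has
$h^0(L)=2$, and the conormal line is spanned by
$\sigma\,\iota^*\sigma'-\sigma'\,\iota^*\sigma$ for any basis
$\sigma,\sigma'$ of $H^0(L)$.

For a theta characteristic divisor $D$, the eigenspace decomposition under
$\iota$ is
\[
H^0(\pi^*D)=H^0(D)\oplus H^0(D+v).
\]
Exactly half of the classes $D$ have $\ell(D)+\ell(D+v)$ even, and
$\ker\pi^*=\{0,v\}$. This gives $2^{2g-2}$ points $\pi^*D$ of $X$. They are
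fixed by $L\mapsto\pi^*\kappa-L$, which preserves $\Xi$ by the
Riemann--Roch theorem. With one of them as origin, $\Xi$ is therefore
symmetric, and these points are all the $2$-torsion points of $X$.

By Lefschetz's theorem \cite[Chapter II, Section 1]{Tata}, the theta
functions $\vartheta[m](2z)$ of $X$, for all characteristics $m$, define a
projective embedding. Hence their differentials at $0$ span the cotangent
space (compare \cite{GSM}). Only odd $m$ give nonzero differentials, and
these span the conormal lines of $\Xi$ at its smooth $2$-torsion points. At
such a point $\pi^*D$, take $\sigma,\sigma'$ to be eigenvectors. Since
$\sigma\,\iota^*\sigma'-\sigma'\,\iota^*\sigma\neq0$, their eigenvalues
differ. So $\ell(D)=\ell(D+v)=1$, and the conormal line is spanned by
$\sigma\sigma'$.
\end{proof}

\section{Applying the Formula in genus 3}\label{three}

We check that \eqref{formula} gives Weber's formula, including its sign. Let
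$g=3$ and $p_1\neq p_2$. The labels in \eqref{weber} refer to an Aronhold
set $q_1,\dots,q_7$ with $p_1=\sum q_i$ and $p_2=q_1+q_2+q_3$, and to the odd
characteristics $q_{ij}=p_1+q_i+q_j$; see \cite[Theorem 3.1]{NR}. Take
\[
(q,\bar q)=(q_1,q_{23}),\qquad (r,\bar r)=(q_2,q_{12}),\qquad
(s,\bar s)=(q_2,q_3).
\]
For this illustration suppose that $A_1\neq A_2$ and $B_1\neq B_2$. Distinct
bitangents have no common contact point, and no even theta constant of a
smooth quartic vanishes, so we may substitute directly.

Work in an affine chart containing all contact points, and choose square
roots $x_I=\sqrt{\beta_I}$ on a finite cover of $\calC$. Then
$\{1,\,x_3x_{13}/(x_2x_{12})\}$ is a basis of $\calL(R)$, and
$\{1,\,x_{12}x_{13}/(x_2x_3)\}$ is a basis of $\calL(S)$. Write
$|f,h|=f(P_1)h(P_2)-f(P_2)h(P_1)$. Expanding both sides verifies the
identity $|ab,cd|^2=|a^2,c^2|\,|b^2,d^2|+|ad,cb|^2$, which gives
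\[
F=\frac{|x_2x_{12},\,x_3x_{13}|^2}{|x_2x_3,\,x_{12}x_{13}|^2}
=\frac{|\beta_2,\beta_3|\,|\beta_{12},\beta_{13}|+W^2}
      {|\beta_2,\beta_{12}|\,|\beta_3,\beta_{13}|+W^2},
\qquad W=|x_2x_{13},\,x_3x_{12}|.
\]
We have $q_1+q_{23}=q_2+q_{13}=q_3+q_{12}$ and $\ell(A+B)=2$. So $x_1x_{23}$
is a nontrivial linear combination of $x_2x_{13}$ and $x_3x_{12}$, and hence
$W$ vanishes at $(A_1,A_2)$ and at $(B_1,B_2)$. The points $A_1,A_2$ span
the line $\beta_1=0$. At $(A_1,A_2)$, therefore, $|\beta,\beta'|$ equals
$[\beta_1,\beta,\beta']$ times a nonzero constant independent of the linear
forms $\beta,\beta'$. It follows that
\[
F(A_1,A_2)=
\frac{[\beta_1,\beta_2,\beta_3]\,[\beta_1,\beta_{12},\beta_{13}]}
     {[\beta_1,\beta_2,\beta_{12}]\,[\beta_1,\beta_3,\beta_{13}]}.
\]
The value $F(B_1,B_2)$ is the same expression with $\beta_{23}$ in place of
$\beta_1$. The quotient of the two values is the right side of
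\eqref{weber}.

\begin{thebibliography}{99}

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris.
\emph{Geometry of Algebraic Curves}, volume~I. Springer, New York, 1985.

\bibitem{Cel}
T.~\"O.~\c{C}elik.
A Thomae-like formula: algebraic computations of theta constants.
arXiv:1901.08459, 2019.

\bibitem{Fay}
J.~D.~Fay.
\emph{Theta Functions on Riemann Surfaces}.
Lecture Notes in Mathematics 352. Springer, 1973.

\bibitem{GSM}
S.~Grushevsky and R.~Salvati Manni.
Gradients of odd theta functions.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 573, 2004.
arXiv:math/0310085.

\bibitem{HPS}
J.~Hanselman, A.~Pieper, and S.~Schiavone.
Equations of genus $4$ curves from their theta constants.
arXiv:2402.03160, 2024.

\bibitem{Prym}
D.~Mumford.
Prym varieties I. In \emph{Contributions to Analysis}, pages 325--350.
Academic Press, 1974.

\bibitem{Tata}
D.~Mumford.
\emph{Tata Lectures on Theta I}. Birkh\"auser, 1983.

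\bibitem{NR}
E.~Nart and C.~Ritzenthaler.
A new proof of a Thomae-like formula for non hyperelliptic genus 3 curves.
In \emph{Arithmetic, Geometry, Cryptography and Coding Theory},
Contemporary Mathematics 686, pages 137--155. American Mathematical Society,
2017. arXiv:1503.01012.

\bibitem{SB}
N.~I.~Shepherd-Barron.
Thomae's formulae for non-hyperelliptic curves and spinorial square roots of
theta-constants on the moduli space of curves. arXiv:0802.3014, 2008.

\bibitem{Tho}
J.~Thomae.
Beitrag zur Bestimmung von $\vartheta(0,0,\dots,0)$ durch die Klassenmoduln
algebraischer Funktionen.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 71:201--222, 1870.

\bibitem{Web}
H.~Weber.
\emph{Theorie der Abelschen Funktionen vom Geschlecht 3}. Berlin, 1876.

\end{thebibliography}

\end{document}
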